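\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Za}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ord}{\operatorname{ord}}

\title{An asymptotic formula for the $p$-rank of curves of Fermat type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime. Borges and Gon\c{c}alves expressed the $p$-rank of the curve $y^m=x^n+1$ over $\bar{\mathbb{F}}_p$ through the number of elements of a combinatorial set, and evaluated this number for special families. In this paper, we give a closed asymptotic formula for the $p$-rank, valid for all $m\le n$ with $\log n/\log m$ bounded, whose error term is optimal up to a constant in the exponent. With no restriction on $m$ and $n$, we prove sharp upper bounds and find the cases of equality. We also determine the maximal order of the $p$-rank as a function of the genus, with the exact constant, among all tame abelian covers of the line branched at three points. Finally, we show that the $p$-rank of $y^m=x^n+1$ has a limiting distribution and vanishes for a positive proportion of the pairs $(m,n)$.
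\end{abstract}

\section{Introduction}

Let $\Xc$ be a nonsingular, projective, irreducible curve of genus $\gen$ over $\Kk=\bar{\mathbb{F}}_p$. Its jacobian has $p^{\gamma(\Xc)}$ points of order dividing $p$, where $0\le\gamma(\Xc)\le \gen$ is the $p$-rank of $\Xc$. We study this invariant for the curves $\Fc_{m,n}:y^m=x^n+1$, with $m,n\ge2$ coprime to $p$. These include the Fermat curves $\Fc_n=\Fc_{n,n}$. Since $\Fc_{m,n}\cong\Fc_{n,m}$, one may assume $m\le n$.

The $p$-rank of Fermat curves was investigated by Yui \cite{Yui} and, for prime degree, by Gonz\'alez \cite{Gon}. Bassa and Beelen computed it in degree $p^h-1$ \cite[Theorem 19]{BB}. Pries and Ulmer determined the Ekedahl--Oort types of the quotients $y^d=x(1-x)$, and remarked on the erratic dependence of the $p$-rank on $d$ \cite[Section 9]{PU}. For Newton polygons and Ekedahl--Oort types of other quotients, and for the $a$-number of $\Fc_{m,n}$, see the recent papers \cite{Sch} and \cite{vB}.

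The work closest to ours is that of Borges and Gon\c{c}alves. Their main result \cite[Theorem 1.1]{BG} states that if $\alpha n=\beta m=p^h-1$, then
\begin{equation}\label{eq:BG}
\gamma(\Fc_{m,n})=\#T-(m+n+\gcd(m,n)),
\end{equation}
where $T$ is the set of integer pairs $(i,j)$ with $0\le i\alpha\le j\beta\le p^h-1$ and $\binom{j\beta}{i\alpha}\not\equiv0\pmod p$. They evaluate $\#T$ for more than twenty special families, and leave it undetermined in general. Our main result replaces $\#T$ by a closed expression, up to an error term. Throughout, $p$ is fixed, and
\[
Z(s)=1^s+2^s+\cdots+p^s,\qquad \kappa(s)=\log_pZ(s),\qquad \kappa=\kappa(1)=\log_p\frac{p(p+1)}2 .
\]

\begin{theorem}\label{thm:main}
For every $S\ge1$ there is $c>0$ with the following property. If $2\le m\le n\le m^S$ are coprime to $p$ and $s=\log n/\log m$, then
\[
\gamma(\Fc_{m,n})=\max_{a\mid b}\ \frac{\gcd(m,p^a-1)}{p^a-1}\cdot\frac{\gcd(n,p^b-1)}{p^b-1}\cdot Z(b/a)^a+O\Big(m^{\kappa(s)}e^{-c\sqrt{\log m}}\Big),
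\]
where $a,b$ are positive integers and the implied constant depends only on $p$ and $S$. The error term is best possible apart from the value of $c$, already for $m=n$.
\end{theorem}

The largest possible order of the main term is $m^{\kappa(s)}$. Theorem \ref{thm:main} identifies all the families that reach it.

\begin{corollary}\label{cor:main}
Along a sequence of pairs as in Theorem \ref{thm:main} with $m\to\infty$, we have $\gamma(\Fc_{m,n})\gg m^{\kappa(s)}$ for large $m$ if and only if
\[
m=\frac uv(p^a-1),\qquad n=\frac{u'}{v'}(p^b-1),\qquad a\mid b,
\]
for reduced fractions with $u,v,u',v'$ bounded. In that case $\gamma(\Fc_{m,n})\sim Z(b/a)^a/(vv')$. In particular, the limit points of $\gamma(\Fc_n)/n^\kappa$ are $0$ and the numbers $u^{-\kappa}v^{\kappa-2}$, with $u,v$ coprime positive integers not divisible by $p$.
\end{corollary}

Table \ref{tab} displays a few cases.

\begin{table}[ht]
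\centering
\caption{The $p$-rank of $y^m=x^n+1$ as $h\to\infty$, for fixed reduced fractions $u/v$ and $u'/v'$.}\label{tab}
\begin{tabular}{ccc}
\toprule
$m$ & $n$ & leading term of $\gamma(\Fc_{m,n})$\\
\midrule
$u(p^h-1)/v$ & $u(p^h-1)/v$ & $\big(p(p+1)/2\big)^h/v^2$\\[2pt]
$u(p^h-1)/v$ & $u'(p^{2h}-1)/v'$ & $\big(p(p+1)(2p+1)/6\big)^h/(vv')$\\[2pt]
$u(p^h-1)/v$ & $u'(p^{3h}-1)/v'$ & $\big(p(p+1)/2\big)^{2h}/(vv')$\\
\bottomrule
\end{tabular}
\end{table}

The remaining results place no condition on the relative size of $m$ and $n$. The first shows that the values found in \cite[Theorem 19]{BB}, and some of those in \cite[Theorem 4.6]{BG}, are extremal.

\begin{theorem}\label{thm:bounds}
Let $m,n\ge2$ be coprime to $p$.
\begin{enumerate}[\rm(i)]
\item If $l,L$ are integers with $m<p^l$ and $n<p^L$, then
\[
\gamma(\Fc_{m,n})\le Z(L/l)^l-(m+n+\gcd(m,n)),
\]
with equality if and only if $m=p^l-1$, $n=p^L-1$ and $l\mid L$.
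\item We have $\gamma(\Fc_n)\le(n+1)^\kappa-3n$, with equality if and only if $n+1$ is a power of $p$.
\end{enumerate}
\end{theorem}

Relative to the genus, the $p$-rank is largest when $\log n$ has the order of $(\log m)^2$.

\begin{theorem}\label{thm:genus}
Let $\lambda=\log\frac p{p-1}$. As $\Xc$ runs through the abelian covers of $\mathbb{P}^1$ of degree prime to $p$ that are branched at three points,
\[
\limsup_{\gen\to\infty}\ \frac{\gamma(\Xc)}{\gen\sqrt{\log\gen}\,\exp\big(-2\sqrt{\lambda\log\gen}\big)}=\frac{2p\sqrt\lambda}{(p-1)\log p}.
\]
The same holds as $\Xc$ runs through the curves $\Fc_{m,n}$.
\end{theorem}

For a typical pair $(m,n)$, on the other hand, the $p$-rank is bounded.

\begin{theorem}\label{thm:dist}
For each integer $k\ge0$, the proportion of the pairs $m,n\le X$ coprime to $p$ for which $\gamma(\Fc_{m,n})=k$ tends to a limit $\delta_k$ as $X\to\infty$. Moreover, $\sum_k\delta_k=1$ and $\delta_0>0$. The corresponding assertions hold for the Fermat curves $\Fc_n$, $n\le X$.
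\end{theorem}

We regard $T$ as a set of fractions with restricted digits, and several of our tools are familiar in that subject. Bounding the number of fractions by the number of admissible blocks of digits is standard (see \cite{CVY} and its references). Our averaging over shifts is in the spirit of Shearer's inequality. The equidistribution estimate in Lemma \ref{lem:near} follows the method of Erd\H{o}s, Mauduit and S\'ark\"ozy \cite{EMS}, and Lemma \ref{lem:thin} extends the bound of Harborth \cite{Har} and Stein \cite{Ste} for Pascal's triangle modulo $p$. The main new step is Proposition \ref{prop:inverse}. It shows that a nearly maximal count forces almost all of the fractions to have a period close to the number of digits of their denominator.

The paper is arranged as follows. Section \ref{sec:prelim} restates \eqref{eq:BG} in terms of digits, for all the covers in Theorem \ref{thm:genus}. Theorem \ref{thm:bounds} is proved in Section \ref{sec:bounds}, and the main result in Section \ref{sec:main}. Sections \ref{sec:genus} and \ref{sec:dist} treat Theorems \ref{thm:genus} and \ref{thm:dist}. Two counting lemmas are left to the appendix.

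\section*{Notation}

\begin{itemize}
\item $D=\{0,\ldots,p-1\}$ is the set of digits, and $P=Z(1)=p^\kappa$; note that $1<\kappa<2$
\item $d_k(u)\in D$ is the coefficient of $p^k$ in a $p$-adic integer $u\in\Za_p$, and $v_p$ is the $p$-adic valuation
\item $\Omega_n=\{0,1/n,\ldots,1\}$ for $p\nmid n$, and $\Omega$ is the union of these sets
\item $\langle f_k\rangle$ is the mean value of a periodic sequence $(f_k)$
\item $\ee(\theta)=\exp(2\pi i\theta)$, $\|\theta\|$ is the distance from $\theta$ to $\Za$, and $\theta^+=\max\{\theta,0\}$
\item $c$ and $C$ are positive constants that may change from line to line; like all implied constants, they depend only on $p$ and, in Section \ref{sec:main}, on $S$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Each $x\in\Omega$ can be written as $(x_0+x_1p+\cdots+x_{h-1}p^{h-1})/(p^h-1)$ with $x_k\in D$. Extend the digits $x_k$ to all $k\in\Za$ with period $h$. The resulting sequence does not depend on $h$, because
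\begin{equation}\label{eq:padic}
-x=\sum_{k\ge0}x_kp^k\quad\text{in }\Za_p .
\end{equation}
The shift $\sigma$, given by $(\sigma x)_k=x_{k-1}$, satisfies $\sigma x\equiv px\pmod 1$. It permutes each $\Omega_n$ and fixes $0$ and $1$. The points of $\Omega_n$ fixed by $\sigma^h$ form the set $\Omega_{\gcd(n,p^h-1)}$.

\begin{lemma}\label{lem:window}
Let $m<p^l$ be coprime to $p$.
\begin{enumerate}[\rm(i)]
\item An element of $\Omega_m$ is determined by its digits in any $l$ given consecutive positions.
\item For every $f:D\to(0,\infty)$,
\[
\sum_{y\in\Omega_m}\exp\big(l\langle\log f(y_k)\rangle\big)\le\Big(\sum_{d\in D}f(d)\Big)^l,
\]
and equality implies $m=p^l-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a shift, the positions in (i) are $0,\ldots,l-1$. By \eqref{eq:padic}, these digits of $y$ determine the integer $my\in[0,m]$ modulo $p^l$, which proves (i). The summand in (ii) is the geometric mean of $f(y_0)\cdots f(y_{l-1})$ over the $\sigma$-orbit of $y$. Replacing it by the arithmetic mean bounds the sum by $\sum_yf(y_0)\cdots f(y_{l-1})$. By (i), each of the $p^l$ words occurs here at most once.
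\end{proof}

Let $G$ be a finite subgroup of $\{(x,y,z)\in(\mathbb{Q}/\Za)^3\mid x+y+z=0\}$ of order prime to $p$. Let $\Xc_G$ be the curve whose function field is generated over $\Kk(t)$ by the radicals $t^x(1-t)^y$, with $(x,y,z)\in G$. By Kummer theory, these are all the abelian covers of $\mathbb{P}^1$ of degree prime to $p$ unramified outside $\{0,1,\infty\}$. The curve $\Fc_{m,n}$ corresponds to the group $G_{m,n}$ defined by $nx=my=0$. Put
\[
\Gamma=\{(x,y,z)\in\Omega^3\mid xyz\ne0\ \text{ and }\ x_k+y_k+z_k=p-1\text{ for all }k\}.
\]
This set is stable under $\sigma$. Its elements satisfy $x+y+z=1$, so we may regard it as a subset of $(\mathbb{Q}/\Za)^3$. The next statement follows from the Shimura--Taniyama formula (see \cite[Section 2]{Sch}), and we include the short proof by the method of \cite{BG}.

\begin{proposition}\label{prop:formula}
We have $\gamma(\Xc_G)=\#(G\cap\Gamma)$.
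\end{proposition}

\begin{proof}
The curve $\Xc_G$ is a tame quotient of a Fermat curve. Taking invariants in the usual basis shows that its holomorphic differentials have the basis $\omega=t^{x-1}(1-t)^{y-1}dt$, indexed by the elements of $G$ represented by positive numbers with $x+y+z=1$. Choose $q=p^h$ with $(q-1)G=0$. Then
\[
\omega=\big(t^x(1-t)^{y-1}\big)^q\cdot t^{-(q-1)x}(1-t)^{(q-1)(x+z)}\cdot\frac{dt}t .
\]
The middle factor is a Laurent polynomial with exponents strictly between $-q$ and $q$. Hence the $h$-th iterate of the Cartier operator multiplies $\omega$ by its constant term $\pm\binom{(q-1)(x+z)}{(q-1)x}$. By Lucas' Lemma, this is nonzero exactly when $(x,y,z)\in\Gamma$. Since the $p$-rank is the stable rank of the Cartier operator, the result follows.
\end{proof}

For $m,n\ge1$ coprime to $p$, define
\[
T(m,n)=\{(x,y)\in\Omega_n\times\Omega_m\mid x_k+y_k\le p-1\text{ for all }k\}.
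\]
By Lucas' Lemma, $(i,j)\mapsto(i/n,1-j/m)$ is a bijection from the set $T$ in \eqref{eq:BG} onto $T(m,n)$.

\section{Bounds for the $p$-rank of Fermat-type curves}\label{sec:bounds}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
(i) For $y\in\Omega_m$, let $F(y)$ be the number of $x$ with $(x,y)\in T(m,n)$, and put $w(y)=\exp\langle\log(p-y_k)\rangle$. Lemma \ref{lem:window}(i) gives $F(y)\le\prod_{k=j}^{j+L-1}(p-y_k)$ for every $j$. Taking the geometric mean over $j$, we obtain
\begin{equation}\label{eq:fibre}
F(y)\le w(y)^L .
\end{equation}
Lemma \ref{lem:window}(ii), with $f(d)=(p-d)^{L/l}$, now yields
\begin{equation}\label{eq:upper}
\#T(m,n)\le Z(L/l)^l\qquad(1\le m<p^l,\ 1\le n<p^L).
\end{equation}
Suppose that equality holds. Then $m=p^l-1$, and \eqref{eq:fibre} is an equality for all $y$. The case $y=0$ gives $n=p^L-1$. The case $y=1/m$ shows that all intervals of $L$ integers contain the same number of multiples of $l$, so $l\mid L$. Conversely, under these conditions $F(y)=\prod_{k=0}^{l-1}(p-y_k)^{L/l}$, and equality holds.

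(ii) Let $\mathcal{K}\subset\Za_p^3$ consist of the triples whose digits add up to $p-1$ in every position. There are $P$ choices in each position, and multiplication by $-n$ is an isometry. Thus $-n\mathcal{K}$ is thin in the sense of Lemma \ref{lem:thin}. By \eqref{eq:padic}, the map $(x,y)\mapsto(nx,ny,n-nx-ny)$ embeds $T(n,n)$ into $-n\mathcal{K}$. That lemma gives $\#T(n,n)\le(n+1)^\kappa$, with strict inequality unless $n+1$ is a power of $p$. If $n+1$ is a power of $p$, equality holds by (i).
\end{proof}

\section{An asymptotic formula for the $p$-rank of Fermat-type curves}\label{sec:main}

Fix $S\ge1$. We will find periods first for $y$ and then for $x$, where $(x,y)\in T(m,n)$. Both steps use the same proposition, applied to two different systems of weights.

Let $L$ be a positive integer, let $t\in[1/2,2S]$, and let $\nu(d)=(p-d)^t/Z(t)$ for $d\in D$. Consider a random periodic sequence $\mu=(\mu_k)_{k\in\Za}$ of probability measures on $D$, of one of the following types.
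\begin{enumerate}[\rm(A)]
\item We have $\mu_k=\nu$ for all $k$, so there is no randomness.
\item An integer $a\ge L/(2S)$ is given. The digits $e_0,\ldots,e_{a-1}$ are independent with law $\nu$ and are extended with period $a$, and $\mu_k$ is uniform on $\{0,\ldots,p-1-e_k\}$.
\end{enumerate}
In both cases, at most $L/(2S)$ consecutive terms of $\mu$ are always independent. Also, the law of $\mu$ is invariant under the shift $(\sigma\mu)_k=\mu_{k-1}$. For $x\in\Omega$, let $\Pi(x)\ge0$ be the geometric mean of the periodic sequence $\mu_k(x_k)$. All constants below are uniform in $t$, since $t$ lies in a compact interval.

\begin{proposition}\label{prop:inverse}
Let $n$ be coprime to $p$, with $p^{L-1}\le n<p^L$, and let $R$ be an integer with $C\le R\le\sqrt L$. Then there is an integer $h$ with $|h-L|\le2R$ such that
\[
\Ex\sum_{\substack{x\in\Omega_n\\(\sigma^hx,\,\sigma^h\mu)\ne(x,\,\mu)}}\Pi(x)^L\ll e^{-cR}+p^{2R}e^{-cL/R}.
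\]
\end{proposition}

\begin{proof}
Suppose that finitely many positive exponents $\epsilon_k$ add up to $L$. Then $\Pi(x)^L$ is the geometric mean of $\prod_k\mu_k(x_k)^{\epsilon_k}$ over the shifts of the pair $(x,\mu)$. Therefore
\begin{equation}\label{eq:amgm}
\Ex\sum\Pi(x)^L\le\Ex\sum\prod_k\mu_k(x_k)^{\epsilon_k}
\end{equation}
whenever the sums run over a shift-invariant set of pairs. Put $J=p^{R-1}$. We distinguish two cases.

\medskip
\noindent\emph{Case 1: there is an integer $r\in[4R,L]$ such that $\|jn/p^r\|\ge p^{-3R}$ for all $0<j<J$.}

We show that the sum over all of $\Omega_n$ has expectation $O(e^{-cR})$, so that one may take $h=L$. Put $M=L+R$. Use \eqref{eq:amgm} with $\epsilon_k=1$ for $R\le k<L$, and with $\epsilon_k=1/2$ for $0\le k<R$ and for $L\le k<M$.

The integer $W=\sum_{k=0}^{M-1}x_kp^k$ determines $x$. By \eqref{eq:padic}, $nW\equiv-nx\pmod{p^M}$, so $\|nW/p^M\|<p^{-R}\le1/(2J)$. The Fej\'er kernel $\sum_{|j|<J}(1-|j|/J)\ee(j\theta)$ is nonnegative, and it is at least $4J/\pi^2$ when $\|\theta\|\le1/(2J)$. Insert this kernel at $\theta=nW/p^M$ and extend the sum to all $0\le W<p^M$. This gives
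\begin{equation}\label{eq:fejer}
\Ex\sum_{x\in\Omega_n}\Pi(x)^L\ll\Ex\Big(p^{-R}\sum_{0\le j<J}Q_0(\theta_j)\,V(j)\,Q_L(p^L\theta_j)\Big),\qquad\theta_j=\frac{jn}{p^M},
\end{equation}
where
\[
Q_i(\theta)=\prod_{k=0}^{R-1}\Big|\sum_{d\in D}\sqrt{\mu_{i+k}(d)}\,\ee(dp^k\theta)\Big|,\qquad
V(j)=\prod_{k=R}^{L-1}\Big|\sum_{d\in D}\mu_k(d)\,\ee(dp^k\theta_j)\Big|\le1 .
\]

The large sieve \cite{MV} states that
$\sum_\theta|\sum_{0\le k<N}c_k\ee(k\theta)|^2\le(N+\rho^{-1})\sum_k|c_k|^2$
if the points $\theta$ are $\rho$-separated modulo $1$. Each $Q_i$ is the modulus of such a polynomial, with $N=p^R$ and $\sum|c_k|^2=1$. The points $\theta_j$ are $p^{-R-1}$-separated, and the points $p^L\theta_j=jn/p^R$ are $p^{-R}$-separated. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sieve}
p^{-R}\sum_{0\le j<J}Q_0(\theta_j)Q_L(p^L\theta_j)\ll1
\end{equation}
for every $\mu$. In particular, events of probability $O(e^{-cR})$ may be discarded in \eqref{eq:fejer}.

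We have $\sum_d\sqrt{\mu_k(d)}\le\sqrt p$, with equality only for the uniform measure on $D$. Hence $\Ex\sum_d\sqrt{\mu_k(d)}\le\sqrt p\,e^{-2c_1}$ for some constant $c_1>0$. By independence and Markov's inequality, we may therefore assume that
\begin{equation}\label{eq:sup}
p^{-R}Q_0(\theta_j)Q_L(p^L\theta_j)\le e^{-c_1R}\quad\text{for all }j.
\end{equation}
In view of \eqref{eq:sieve} and \eqref{eq:sup}, it suffices to show that, outside an event of probability $O(e^{-cR})$, we have $V(j)\le e^{-cR}$ for all but $e^{c_1R/2}$ values of $j$.

Given $j$, let $\eta_i\in[-1/2,1/2)$ be congruent to $p^ijn/p^r$ modulo $1$, and put $z_i=p\eta_i-\eta_{i+1}$ for $0\le i<3R$. The $z_i$ are integers in $[-p,p]$, and
\[
\eta_0=\sum_{i=0}^{3R-1}z_ip^{-i-1}+p^{-3R}\eta_{3R}.
\]
By the hypothesis of Case 1, distinct $j$ give distinct sequences $(z_i)$. The number of sequences with at most $2\delta R$ nonzero terms is at most $(3ep/\delta)^{2\delta R}$. Fix a constant $\delta\in(0,1)$ so small that this is at most $e^{c_1R/2}$. It remains to bound $V(j)$ when more than $2\delta R$ of the $z_i$ are nonzero.

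For $0\le i<3R$, write $\tilde\mu_i=\mu_{M-r+i}$. Since $R\le M-r+i<L$, the product $V(j)$ contains the factor $|\sum_d\tilde\mu_i(d)\ee(d\eta_i)|$. Unless $\tilde\mu_i$ is a point mass, it gives mass $\gg1$ to both $0$ and $1$, and then this factor is at most $\exp(-c\eta_i^2)$. A point mass occurs with probability at most $1/2$.

Fix $K$ with $2^{-K}<\delta/6$. Call $i$ \emph{covered} if $i\ge K-1$ and some $\tilde\mu_{i'}$ with $i-K<i'\le i$ is not a point mass. As $i$ runs through a residue class modulo $K$, these events are independent. By Hoeffding's inequality, at most $\delta R$ indices are not covered, outside an event of probability $O(e^{-cR})$ that does not depend on $j$. Now $z_i\ne0$ implies $|\eta_i|\ge1/(2p)$, and hence $|\eta_{i'}|\ge p^{-K}/2$ for $i-K<i'\le i$. At least $\delta R$ covered indices have $z_i\ne0$. Thus at least $\delta R/K$ factors of $V(j)$ are at most $\exp(-cp^{-2K})$, and $V(j)\le e^{-cR}$, as required.

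\medskip
\noindent\emph{Case 2: for each integer $r\in[4R,L]$ there are integers $0<j_r<J$ and $u_r$ with $|j_rn/p^r-u_r|<p^{-3R}$.}

The integer $j_{r+1}u_r-pj_ru_{r+1}$ has absolute value less than $(j_{r+1}+pj_r)p^{-3R}<1$, so it vanishes. Thus $u_rp^r/j_r$ does not depend on $r$, and the case $r=4R$ gives $|n-u_Lp^L/j_L|<p^R$. Consequently,
\[
j_Ln=u_Lp^L-v,\qquad 0<u_L\le J,\qquad |v|<p^{2R},
\]
and $v\ne0$ because $p^L\nmid j_Ln$. Removing the powers of $p$ from $u_L$ and $v$, we obtain
\[
Ap^h\equiv B\pmod n,\qquad p\nmid AB,\qquad 0<A<p^R,\qquad |B|<p^{2R},\qquad |h-L|\le2R .
\]
This defines $h$. For $x\in\Omega_n$, the number $b=A\sigma^hx-Bx$ is an integer with $|b|\le2p^{2R}$. Moreover, $-\sigma^hx=\psi_b(-x)$, where $\psi_b(u)=(Bu-b)/A$ is an isometry of $\Za_p$. For such an isometry $\psi$, put
\[
H_k(\psi)=\sum_{0\le u<p^k}\ \prod_{i=0}^{k-1}\sqrt{\mu_i(d_i(u))\,\mu_{i-h}(d_i(\psi(u)))} .
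\]
Apply \eqref{eq:amgm}, taking for $(\epsilon_k)$ half the sum of the indicator functions of $[0,L)$ and $[-h,L-h)$. By Lemma \ref{lem:window}(i), the expectation in the proposition is at most $\sum_b\Ex H_L(\psi_b)$, where $b$ runs over the values taken on the pairs being counted. It is enough to prove that $\Ex H_L(\psi_b)\ll e^{-cL/R}$ for these $b$.

Once the lower digits of $u$ are fixed, $d_k(u)\mapsto d_k(\psi(u))$ is a permutation of $D$. Hence
\begin{equation}\label{eq:step}
H_{k+1}(\psi)\le\rho_kH_k(\psi),\qquad\rho_k=\max_{\tau}\sum_{d\in D}\sqrt{\mu_k(d)\mu_{k-h}(\tau(d))}\le1,
\end{equation}
where $\tau$ runs over the permutations of $D$.

Suppose first that $\mu$ is of type (B) and $a\nmid h$. Then $\rho_k\le\sqrt{1-1/p}$ whenever $e_k\ne e_{k-h}$. We can choose at least $\min\{a,L\}/3$ values of $k\in[0,L)$ for which the pairs $\{k,k-h\}$ are disjoint modulo $a$. The corresponding $\rho_k$ are independent, so $\Ex H_L(\psi_b)\le e^{-cL}$.

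In all other cases $\sigma^h\mu=\mu$, and only those $x$ with $\sigma^hx\ne x$ are counted. If $A=B$, this forces $0<|b|<A$. Let $\Psi$ be the set of all $\psi_b$ with $b\in\Za$ if $A\ne B$, and with $0<|b|<A$ if $A=B$. For $\psi=\psi_b\in\Psi$ and $0\le u<p^k$, write
\[
\psi(u+p^kv)=u'+p^k\psi^u(v),\qquad0\le u'<p^k .
\]
Then $\psi^u=\psi_{b'}$, where the integer $b'$ is given by $p^kb'=b-Bu+Au'$. If $A=B$, this equation shows that $0<|b'|<A$. So $\psi^u\in\Psi$ in every case. Let $\omega(u)$ be the expectation of the term of $H_k(\psi)$ indexed by $u$. For $k+k'\le L/(2S)$, independence gives
\begin{equation}\label{eq:mult}
\Ex H_{k+k'}(\psi)=\sum_{0\le u<p^k}\omega(u)\,\Ex H_{k'}(\psi^u).
\end{equation}

We claim that $\Ex H_{2R+1}(\psi)\le1-c$ for all $\psi=\psi_b\in\Psi$. A nontrivial permutation of $D$ does not preserve $\nu$, and it fails to preserve some interval $\{0,\ldots,p-1-e\}$. By the equality case of the Cauchy--Schwarz inequality, $\Ex H_1(\psi)\le1-c$ whenever $\psi$ is not the identity modulo $p$. In general, put
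\[
k=\min\{v_p(A-B),v_p(b)\}\le2R .
\]
We have just treated $k=0$. If $k\ge1$, then $\psi$ is the identity modulo $p^k$. So $\omega$ is a probability distribution, and it gives each value of $d_0(u)$ probability at most $1-c$. Furthermore,
\[
\psi^u(0)=\frac{(B-A)u-b}{Ap^k}
\]
vanishes modulo $p$ for at most one value of $d_0(u)$. Thus \eqref{eq:mult} gives $\Ex H_{k+1}(\psi)\le1-c$, and the claim follows from \eqref{eq:step}.

Finally, apply \eqref{eq:mult} to $\lfloor L/(2S(2R+1))\rfloor$ consecutive blocks of length $2R+1$, and \eqref{eq:step} to the remaining digits. This gives $\Ex H_L(\psi)\ll e^{-cL/R}$ for all $\psi\in\Psi$.
\end{proof}

Now let $m,n$ be as in Theorem \ref{thm:main}. We may assume that $m$ is large. Define $l$ and $L$ by $p^{l-1}\le m<p^l$ and $p^{L-1}\le n<p^L$. For real $a,b>0$, put $\Phi(a,b)=a\log Z(b/a)$. With $\nu$ as above for $t=b/a$, we have
\[
\frac{\partial\Phi}{\partial a}=-\sum_{d\in D}\nu(d)\log\nu(d),\qquad\frac{\partial\Phi}{\partial b}=\sum_{d\in D}\nu(d)\log(p-d).
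\]
Both derivatives lie in $(0,\log p)$, and they stay away from the endpoints when $1/2\le b/a\le2S$. In particular,
\[
U:=e^{\Phi(l,L)}\asymp e^{\Phi(\log_pm,\,\log_pn)}=m^{\kappa(s)} .
\]
We call a quantity \emph{negligible} if it is $O(Ue^{-c\sqrt l})$. Since $U/p^L=(Z(L/l)/p^{L/l})^l\ge e^{cl}$, the difference $\#T(m,n)-\gamma(\Fc_{m,n})\le3n$ is negligible.

For positive integers $a\mid b$, write
\[
m_a=\gcd(m,p^a-1),\quad n_b=\gcd(n,p^b-1),\quad\beta=\frac{p^a-1}{m_a},\quad\alpha=\frac{p^b-1}{n_b},\quad E_{a,b}=\frac{Z(b/a)^a}{\alpha\beta}.
\]
The main term in Theorem \ref{thm:main} is $\max E_{a,b}$. If $m_a<p^{l'}$ and $n_b<p^{L'}$, then
\begin{equation}\label{eq:E}
E_{a,b}\le4\exp\Big(\Phi(a,b)-\big((a-l')^++(b-L')^+\big)\log p\Big)\le4e^{\Phi(l',L')},
\end{equation}
because the exponent increases as $a$ moves towards $l'$ and as $b$ moves towards $L'$.

Let $R=\lfloor\varepsilon\sqrt l\rfloor$ for a small constant $\varepsilon>0$. We call $(a,b)$ \emph{near} if $|a-l|\le2R$ and $|b-L|\le2R$.

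\begin{lemma}\label{lem:near}
Let $\varepsilon$ be sufficiently small and let $a\mid b$. If $(a,b)$ is not near, then $E_{a,b}$ is negligible. If $(a,b)$ is near, then $\#T(m_a,n_b)-E_{a,b}$ is negligible.
\end{lemma}

\begin{proof}
Take $(l',L')=(l,L)$ in \eqref{eq:E}. If $(a,b)$ is not near, the bounds on the derivatives of $\Phi$ show that the exponent is at most $\Phi(l,L)-cR$. This proves the first assertion.

Let $(a,b)$ be near. If $m_a<p^{l-R}$ or $n_b<p^{L-R}$, then both $\#T(m_a,n_b)$ and $E_{a,b}$ are negligible, by \eqref{eq:upper} and \eqref{eq:E}. So we may assume that $\alpha,\beta\le p^{3R}$.

Let $\mathcal{C}$ be the set of tuples of digits $(e;f_0,\ldots,f_{b/a-1})$ with $e+f_i\le p-1$ for all $i$. It has $Z(b/a)$ elements. A pair $(x,y)\in T(p^a-1,p^b-1)$ amounts to a free choice of the $a$ tuples $(y_k;x_k,x_{k+a},\ldots,x_{k+b-a})\in\mathcal{C}$, for $0\le k<a$. The pair lies in $T(m_a,n_b)$ exactly when $\alpha\mid(p^b-1)x$ and $\beta\mid(p^a-1)y$. By orthogonality of characters,
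\begin{equation}\label{eq:fourier}
\#T(m_a,n_b)=E_{a,b}\sum_\theta\prod_{k=0}^{a-1}\phi(p^k\theta),\qquad
\phi(\theta_1,\theta_2)=\frac1{\#\mathcal{C}}\sum_{\mathcal{C}}\ee\Big(\theta_1\sum_if_ip^{ia}+\theta_2e\Big),
\end{equation}
where $\theta$ runs over $(\alpha^{-1}\Za/\Za)\times(\beta^{-1}\Za/\Za)$.

The set $\mathcal{C}$ has bounded size and contains the zero vector and the unit vectors. Hence $|\phi(\theta)|\le1-c$ if $\|\theta_i\|\ge1/(2p)$ for some $i$. If $\theta_i\ne0$, then $\|p^k\theta_i\|\ge p^{-3R}$ for all $k$. Among any $3R+1$ consecutive values of $k$, there is therefore one with $\|p^k\theta_i\|\ge1/(2p)$. The terms with $\theta\ne0$ thus contribute
\[
O\big(Z(b/a)^ae^{-cl/R}\big)=O\big(Up^{4R}e^{-cl/R}\big),
\]
which is negligible for small $\varepsilon$.
\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $T(m_a,n_b)\subseteq T(m,n)$, Lemma \ref{lem:near} shows that $\#T(m,n)\ge\max E_{a,b}$ up to a negligible error.

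For the reverse inequality, fix $\varepsilon$ so small that Lemma \ref{lem:near} holds and that the bound in Proposition \ref{prop:inverse} is $O(e^{-cR})$. Let $R'=\lfloor\varepsilon'\sqrt l\rfloor$, where $\varepsilon'>0$ is sufficiently small in terms of $\varepsilon$.

First apply Proposition \ref{prop:inverse} to $(m,l,R')$ in place of $(n,L,R)$, with type (A) and $t=L/l$. Here $w(y)^L=U\,\Pi(y)^l$. By \eqref{eq:fibre}, there is an integer $a$ with $|a-l|\le2R'$ such that the number of pairs in $T(m,n)$ with $\sigma^ay\ne y$ is negligible. The other pairs lie in $T(p^a-1,n)$.

Next apply the proposition to $(n,L,R)$, with type (B), this value of $a$, and $t=L/a$. Call the resulting integer $b$. Identify $(e_k)$ with the digits of an element $y\in\Omega_{p^a-1}$. This element has probability $w(y)^L/Z(t)^a$. Also, $\Pi(x)^L$ equals $w(y)^{-L}$ if $(x,y)\in T(p^a-1,n)$, and $0$ otherwise. So the number of pairs in $T(p^a-1,n)$ not fixed by $\sigma^b$ is
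\[
O\big(Z(t)^ae^{-cR}\big)=O\big(Up^{2R'}e^{-cR}\big),
\]
which is negligible.

Up to a negligible error, we are left with the pairs in $T(m,n)$ for which $\sigma^ay=\sigma^by=y$ and $\sigma^bx=x$. If $a\nmid b$, then $\gcd(a,b)\le a/2$, and by \eqref{eq:upper} there are at most $e^{\Phi(a/2,L)}$ such pairs, a negligible number. If $a\mid b$, they form $T(m_a,n_b)$, and $(a,b)$ is near. Lemma \ref{lem:near} completes the proof of the formula.

It remains to show that the error term is optimal. For large $r$, take $h=2r^2$ and $m=n=(p^h-1)/(p^r+1)$. The identity \eqref{eq:fourier} holds with $a=b=h$ and $\alpha=\beta=p^r+1$. Since $p^r\theta=-\theta$, its terms are $\prod_{k=0}^{r-1}|\phi(p^k\theta)|^{2r}\ge0$. The function $\phi(\xi,0)=P^{-1}\sum_d(p-d)\ee(d\xi)$ has no real zeros, because
\[
(1-X)\sum_{d\in D}(p-d)X^d=p-(X+\cdots+X^p).
\]
Thus $\log|\phi(\xi,0)|$ is smooth, even and periodic, and $|\phi(\xi,0)|\ge\exp(-C\xi^2)$. Keeping only $\theta=0$ and $\theta=(1/\alpha,0)$, we obtain
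\[
\#T(n,n)-E_{h,h}\ge E_{h,h}\,e^{-Cr}\ge n^\kappa e^{-C\sqrt{\log n}} .
\]

Finally, $E_{h,h}$ is the maximum of the $E_{a,b}$. Indeed, $Z(b/a)^a\le p^{b-a}P^a$ gives $E_{a,b}\le n\,m_aP^a/(p^a-1)^2$. If $h\mid a$, this is at most $E_{h,h}=n^2P^h/(p^h-1)^2$. If $h\nmid a$, then $m_a<p^{\min\{a,h/2\}}$, so $E_{a,b}\le4p^h(P/p)^{h/2}$, which is less than $E_{h,h}$ for large $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \eqref{eq:E}, $E_{a,b}\gg U$ implies that $a-l$ and $b-L$ are bounded, and then $Z(b/a)^a\asymp U$. So $E_{a,b}\gg U$ holds exactly when $a-l$, $b-L$, $\alpha$ and $\beta$ are all bounded. This is the stated condition, with $v=\beta$ and $v'=\alpha$. For large $m$, at most one pair $(a,b)$ satisfies it. Indeed, two values $a<a'$ would give $\gcd(p^a-1,p^{a'}-1)\gg p^{a'}$, whereas this gcd is less than $p^{a'/2}$, and the same applies to $b$. The first two assertions now follow from Theorem \ref{thm:main}.

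If $m=n$, then $a=b$ for large $n$, and $P^a/v^2\sim u^{-\kappa}v^{\kappa-2}n^\kappa$. Each admissible pair $(u,v)$ occurs for the infinitely many $a$ with $v\mid p^a-1$, and these limits accumulate at $0$.
\end{proof}

\section{The maximal order of the $p$-rank}\label{sec:genus}

For $y\in\Omega$, let $\bar y=\langle y_k\rangle$ be its mean digit. If $m<p^l$ and $u>0$, Lemma \ref{lem:window}(ii) gives
\begin{equation}\label{eq:mean}
\sum_{y\in\Omega_m}u^{l\bar y}\le(1+u+\cdots+u^{p-1})^l .
\end{equation}
To obtain the exact constant in Theorem \ref{thm:genus}, we need to know the nonzero $y$ of smallest mean digit.

\begin{lemma}\label{lem:sparse}
Let $m<p^l$. The set of nonzero $y\in\Omega_m$ with $l\bar y<6/5$ is either empty or is the $\sigma$-orbit of $1/(p^r-1)$, for some $r\le l$ with $p^r-1\mid m$.
\end{lemma}

\begin{proof}
For such a $y$, list the integers $k$ in increasing order, each one $y_k$ times. The gaps in this list are at most $l$, since $l$ consecutive zero digits would force $y=0$. Their mean is $1/\bar y>5l/6$. Hence some three consecutive gaps have sum greater than $5l/2$, and each of them exceeds $l/2$.

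Let $r$ be the middle gap. At both of its ends we find the same word: a digit $1$ with $\lfloor l/2\rfloor$ zeros on either side. This word has length at least $l$, so by Lemma \ref{lem:window}(i) it determines the whole sequence of digits. Thus $y$ has period $r$ and is a shift of $1/(p^r-1)$. Any other element of the set contains the same word, and is therefore a shift of $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Let $\Xc=\Xc_G$, $N=\#G$ and $\Lambda=\log N$, and put $\Theta(X)=X\sqrt{\log X}\,e^{-2\sqrt{\lambda\log X}}$. Let $m_1,m_2,m_3$ be the orders of the three coordinate projections of $G$. By symmetry, we may assume that $m=m_2$ is the smallest, and we put $n=N/m$. The Riemann--Hurwitz formula reads $2\gen-2=N(1-\sum1/m_i)$. So $N\asymp\gen$ for $\gen\ge2$, and $\Theta(N)\sim2\Theta(\gen)$ if $m\to\infty$.

Every element of $\Gamma$ has a coordinate with mean digit at most $(p-1)/3$. For $u$ slightly less than $1$, we have $u^{-(p-1)/3}(1+\cdots+u^{p-1})<p$. By \eqref{eq:mean}, only $O(m_i^{1-c})$ elements of $\Omega_{m_i}$ have such a mean digit. Proposition \ref{prop:formula} then gives $\gamma(\Xc)\ll Nm^{-c}$, which is $o(\Theta(N))$ if $\log m>C\sqrt\Lambda$. We may therefore assume that $p^{l-1}\le m<p^l$ with $l\ll\sqrt\Lambda$.

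Put $k=\lfloor\log_p(n/\Lambda)\rfloor$, and let $F(y)$ now be the number of elements of $G\cap\Gamma$ with second coordinate $y$. Their first coordinates have the form $x=\xi+j/n$, with $\xi$ fixed and $0\le j<n$. The digits $x_0,\ldots,x_{k-1}$ determine $j$ modulo $p^k$. Since $1-d/p\le e^{-\lambda d}$ for $d\in D$, we get
\[
F(y)\le\Big(\frac n{p^k}+1\Big)\prod_{i=0}^{k-1}(p-y_i)\le(1+\Lambda^{-1})\,n\,e^{-\lambda(y_0+\cdots+y_{k-1})} .
\]
As $F(\sigma y)=F(y)$, taking geometric means gives $F(y)\le(1+\Lambda^{-1})\,n\,u^{l\bar y}$, where now $u=e^{-\lambda k/l}\le e^{-c\sqrt\Lambda}$. By \eqref{eq:mean} for $\sqrt u$,
\[
\sum_{l\bar y\ge6/5}u^{l\bar y}\le u^{3/5}\big((1-\sqrt u)^{-l}-1\big)\ll l\,u^{11/10}=o(lu).
\]
Write $K(r)=nre^{-\lambda k/r}$. By Lemma \ref{lem:sparse},
\begin{equation}\label{eq:K}
\gamma(\Xc)\le(1+o(1))K(r)+o(K(l)),
\end{equation}
where either $r\le l$ and $p^r-1\mid m$, or the first term is absent.

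Let $1\le r\le l$ and $v=r\log p$, and note that $k\log p=\Lambda-\log m-O(\log\Lambda)$. If $v\le\sqrt{\lambda\Lambda}/4$, then $K(r)=o(\Theta(N))$. Otherwise,
\[
K(r)\sim\frac{Nv}{\log p}\,e^{-\lambda\Lambda/v}\,m^{\lambda/v-1}.
\]
The last factor is $O(e^{-v})$ if $r=l$, and it is at most $(1+o(1))e^{\lambda-v}$ if $p^r-1\mid m$. The function $ve^{-v-\lambda\Lambda/v}$ takes its maximum at a point $v=\sqrt{\lambda\Lambda}+O(1)$. At any such point it is asymptotic to $\sqrt{\lambda\Lambda}\,e^{-2\sqrt{\lambda\Lambda}}$. Hence \eqref{eq:K} yields
\begin{equation}\label{eq:max}
\gamma(\Xc)\le\Big(\frac{e^\lambda\sqrt\lambda}{\log p}+o(1)\Big)\Theta(N).
\end{equation}
It also yields $\gamma(\Xc)=o(\Theta(N))$ unless $l\gg\sqrt\Lambda$, in which case $\Theta(N)\sim2\Theta(\gen)$. Since $e^\lambda=p/(p-1)$, the upper bound follows.

For the lower bound, take $\Fc_{m,n}$ with $m=p^l-1$ and $n=p^{ls}-1$, where $v=l\log p$ and $s=\lfloor v/\lambda\rfloor$. Then $\Lambda=(s+1)v+o(1)$ and $v=\sqrt{\lambda\Lambda}+O(1)$. Each of the $l$ shifts $y$ of $1/m$ has $F(y)=(p^{l-1}(p-1))^s-2$. Therefore
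\[
\gamma(\Fc_{m,n})\ge(1-o(1))\,l\,n\,e^{-\lambda s}\sim\frac{Nv}{\log p}\,e^{\lambda-v-\lambda\Lambda/v},
\]
and \eqref{eq:max} is an asymptotic equality for these curves.
\end{proof}

\section{The distribution of the $p$-rank}\label{sec:dist}

We use the following theorem of Bourgain.

\begin{theorem}[\cite{Bou}]\label{thm:bourgain}
For each $\delta>0$ there are $\eta,C_\delta>0$ such that the following holds. If $d\ge2$, if $H$ is a subgroup of $(\Za/d\Za)^\times$ with $\#H\ge d^\delta$, and if $\gcd(a,d)=1$, then
\[
\Big|\sum_{u\in H}\ee(au/d)\Big|\le C_\delta\,d^{-\eta}\,\#H .
\]
\end{theorem}

For $d$ coprime to $p$, let $\ord(d)$ be the order of $p$ modulo $d$. Let $\mathcal{B}$ be the set of those $d$ with $\ord(d)\le d^{1/5}$, and let $\tau$ denote the divisor function. By Lemma \ref{lem:order}, the series $\sum_{d\in\mathcal{B}}\tau(d)/d$ converges.

\begin{proof}[Proof of Theorem \ref{thm:dist}]
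Fix $h\ge1$, and let $x\in\Omega$ have exact denominator $d\notin\mathcal{B}$. For a fixed $j\ne0$, the order of $p^h$ modulo $d/\gcd(j,d)$ is at least $d^{1/5}/(h|j|)$. By Theorem \ref{thm:bourgain} and Weyl's criterion, the $\sigma^h$-orbit of $x$ becomes equidistributed in $[0,1]$ as $d\to\infty$, uniformly in $x$.

Every element of $\Gamma$ has a coordinate whose $\sigma$-orbit has mean at most $1/3$. So there is a constant $Y_0$ such that the denominator $d>1$ of this coordinate satisfies $d\le Y_0$ or $d\in\mathcal{B}$. For an element of $G_{m,n}$, all three denominators divide $mn$. The number of pairs $m,n\le X$ with $d\mid mn$ is at most $X^2\tau(d)/d$.

Let $\varepsilon>0$, and choose $Y\ge Y_0$ with $\sum_{d\in\mathcal{B},\,d>Y}\tau(d)/d<\varepsilon$. For all but $\varepsilon X^2$ pairs $m,n\le X$, the product $mn$ has no divisor $d>Y$ in $\mathcal{B}$. Consider such a pair and an element of $G_{m,n}\cap\Gamma$. One coordinate has denominator at most $Y$. It is thus at least $1/Y$, and it is fixed by $\sigma^h$, where $h=Y!$. The $\sigma^h$-orbits of the other two coordinates then lie in $[0,1-1/Y]$. By equidistribution, all three denominators are at most some $Y'$ depending only on $Y$.

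For these pairs, $\gamma(\Fc_{m,n})$ is therefore the number of elements of $G_{m,n}\cap\Gamma$ with denominators at most $Y'$. That number is a bounded periodic function of $(m,n)$. Since $\varepsilon$ is arbitrary, the limits $\delta_k$ exist and add up to $1$.

Now take $\varepsilon=1/2$, and restrict to the set of pairs with $mn$ coprime to $p\cdot Y!$, which has positive density. In this set, $\gamma(\Fc_{m,n})>0$ implies that $d\mid mn$ for some $d\in\mathcal{B}$ with $d>Y$. Each such condition has relative density at most $\tau(d)/d$, and the total contribution of large $d$ is small uniformly in $X$. Hence at least half of these pairs have $p$-rank zero, and $\delta_0>0$.

For $m=n$ the proof is the same, with the condition $d\mid n$ in place of $d\mid mn$.
\end{proof}

\section{A final remark}

Theorem \ref{thm:main} gives an asymptotic equivalent for the $p$-rank when its main term dominates the error term. For other pairs it gives only an upper bound. Also, some restriction on $\log n/\log m$ is necessary in that statement. For $m=p^l-1$ and $n=p^{l^2}-1$, both $E_{l,l^2}=Z(l)^l$ and $m^{\kappa(s)}$ are asymptotic to $n$, while $\gamma(\Fc_{m,n})=Z(l)^l-n-2m=o(n)$. When $\log n/\log m$ is unbounded, Theorems \ref{thm:bounds} and \ref{thm:genus} give sharp bounds, but we have not obtained a general asymptotic formula.

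\appendix
\section{Two counting lemmas}

Call a set $\mathcal{K}\subset\Za_p^3$ \emph{thin} if, for every $k\ge0$, each residue class modulo $p^k$ contains at most $P$ classes modulo $p^{k+1}$ that meet $\mathcal{K}$.

\begin{lemma}\label{lem:thin}
For $N\ge1$, a thin set contains at most $N^\kappa$ triples of nonnegative integers with sum $N-1$. The inequality is strict unless $N$ is a power of $p$.
\end{lemma}

\begin{proof}
The case $N=1$ is clear. Let $N=pa+b\ge2$, with $1\le b\le p$, so that $a+1<N$. Write each triple as $r+pv$ with $r\in D^3$. At most $P$ values of $r$ occur, and for each of them $v$ lies in a thin set. There are $\binom{b+1}2$ elements $r\in D^3$ with sum $b-1$, and for these $v$ has sum $a$. For every other $r$ that occurs, the sum of $v$ is a fixed integer less than $a$. By induction, the number of triples is at most
\[
(pa)^\kappa+\binom{b+1}2\big((a+1)^\kappa-a^\kappa\big).
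\]

The function $b^{\kappa-1}-(b+1)/2$ is strictly concave and vanishes at $b=1$ and $b=p$. Hence $\binom{b+1}2\le b^\kappa$, strictly so for $1<b<p$. The function $(X+1)^\kappa-X^\kappa$ is strictly increasing for $X\ge0$. Hence
\[
b^\kappa\big((a+1)^\kappa-a^\kappa\big)\le b^\kappa\big((pa/b+1)^\kappa-(pa/b)^\kappa\big)=N^\kappa-(pa)^\kappa,
\]
strictly so if $a>0$ and $b<p$. This proves the bound. Equality requires $b=p$, together with equality for $a+1=N/p$.
\end{proof}

\begin{lemma}\label{lem:order}
The series $\sum_{d\in\mathcal{B}}\tau(d)/d$ converges.
\end{lemma}

\begin{proof}
We follow the argument of \cite[Section 2]{KP}. Let $\operatorname{ex}(d)$ be the exponent of the group $(\Za/d\Za)^\times$, and let $\ell$ denote a prime. By \cite[Lemma 5]{KP},
\[
\ord(d)\ge\frac{\operatorname{ex}(d)}d\prod_{\ell\mid d}\ord(\ell).
\]
By \cite[Lemma 10]{KP}, a consequence of \cite[Theorem 5]{FPS}, we have $\operatorname{ex}(d)>d\exp(-(\log\log d)^3)$ for all but $O(X/\log^{10}X)$ integers $d\le X$.

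The primes with $\ord(\ell)\le Y$ divide $\prod_{j\le Y}(p^j-1)$, so there are $O(Y^2)$ of them. Thus only $O(X^{2/3})$ primes $\ell\le X$ have $\ord(\ell)\le\ell^{1/3}$. Write $d=d_1d_2$, where $d_2$ is the product of the primes $\ell$ that divide $d$ exactly once and have $\ord(\ell)>\ell^{1/3}$. The sum of $d_1^{-3/4}$ over all possible $d_1$ is a convergent Euler product. Hence $d_1>X^{1/4}$ for only $O(X^{15/16})$ integers $d\le X$.

For large $X$, the remaining $d\in(X/2,X]$ satisfy $\ord(d)\ge d^{1/4-o(1)}>d^{1/5}$. So $\mathcal{B}$ has $O(X/\log^{10}X)$ elements in $(X/2,X]$. Since $\sum_{d\le X}\tau(d)^2\ll X\log^3X$, the Cauchy--Schwarz inequality shows that they contribute $O((\log X)^{-7/2})$ to the series. Summing over $X=2^j$ finishes the proof.
\end{proof}

\end{document}
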